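\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newcommand{\sset}{\mathsf{sSet}}
\newcommand{\symset}{\mathsf{Sym}}
\newcommand{\pgpd}{\mathsf{pGpd}}
\newcommand{\pgrp}{\mathsf{pGrp}}
\newcommand{\fplus}{\mathbf{\Upsilon}}
\newcommand{\simpcat}{\mathbf{\Delta}}
\newcommand{\rep}[1]{\Upsilon^{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\red}{\mathcal{R}}
\newcommand{\spi}{\mathcal{S}}
\newcommand{\cx}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Fub}{Fub}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
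\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[Reversible simplicial sets and partial groups]{Reversible simplicial sets, symmetric sets, and partial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{partial group, symmetric simplicial set, model category}
\subjclass[2020]{Primary: 18N50, 20N99, 18N40. Secondary: 05A16, 18A40, 55U10}

\begin{document}

\begin{abstract}
Hackney and Lynd identified the spiny symmetric sets with a full subcategory of simplicial sets, the partial groupoids.
We extend this identification to the largest class of symmetric sets for which it is possible, and describe both sides intrinsically.
The class contains every finite-dimensional symmetric set, and we find the sharp growth rate that guarantees membership in it.
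We also show that the reflection onto partial groups is a Quillen equivalence, so that partial groups model all pointed connected homotopy types.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

The nerve of a groupoid is a symmetric set: all functions $[m]\to[n]$ act on it, and not only the order-preserving ones.
The extra operators carry no extra information.
They are determined by the underlying simplicial set, and any simplicial map between nerves of groupoids commutes with them.
Both statements fail for general symmetric sets.

Hackney and Lynd \cite[Theorem A]{HL} proved that they do hold for \emph{spiny} symmetric sets, those in which a simplex is determined by its string of consecutive edges.
Building on work of Gonz\'alez \cite{Gon}, they showed that the forgetful functor identifies these with a full subcategory of simplicial sets, the partial groupoids, whose reduced objects are the partial groups of Chermak \cite{Che}.
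They also remarked, without proof, that a simplicial map is symmetric as soon as its codomain is spiny.
Their theorem underlies much later work on partial groups \cite{HM,HL2,HLS,Hac}, but to our knowledge it has not been extended past the spiny case.
We determine exactly how far it extends.

A simplicial set is \emph{reversible} (Definition~\ref{def reversible}) if any one edge in the spine of any simplex can be coherently inverted in exactly one way.
A \emph{ladder} in a symmetric set (Definition~\ref{def ladder}) is an infinite simplex, with vertices the integers and finitely many others, in which $k-1$ and $k+1$ can be told apart, but only in the presence of $k$.

\begin{introthm}\label{thm A}
The forgetful functor is an isomorphism from the category of ladder-free symmetric sets to the category of reversible simplicial sets.
A symmetric set $Z$ is ladder-free if and only if every simplicial map from a symmetric set to $Z$ is symmetric.
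The ladder-free symmetric sets form the largest full subcategory which contains the spiny ones and on which the forgetful functor is fully faithful.
\end{introthm}

Restricting to objects whose simplices are determined by their spines gives back the theorem of Hackney and Lynd (Proposition~\ref{prop pgpd}).
Their proof records a simplex by its matrix of edges, which is no longer possible here.
Instead we show that reversing edges one at a time forces the relations of the symmetric groups.
The gain in generality is considerable, as the next result shows.

\begin{introthm}\label{thm B}
A symmetric set $Z$ is ladder-free if it is finite-dimensional, or if
\[
\liminf_{n\to\infty}\,\bigl(|Z_n|/n!\bigr)^{1/n}<\frac{1}{\ln 2}.
\]
A simplicial set $X$ admits at most one symmetric structure if
\[
\liminf_{n\to\infty}\,\frac{\log_2|X_n|}{n^2}<\frac14 .
\]
Both constants are best possible.
\end{introthm}

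The second theorem of \cite{HL} says that partial groupoids and partial groups are reflective in symmetric sets.
The reflection is an infinitely iterated quotient, which can change the homotopy type.
We show that it nevertheless induces an equivalence of homotopy theories.

\begin{introthm}\label{thm C}
The categories of (reduced) symmetric sets and of (reduced) spiny symmetric sets have left proper combinatorial model structures, with weak equivalences created in simplicial sets, for which the reflection is a Quillen equivalence.
Partial groupoids are Quillen equivalent to simplicial sets, and partial groups are Quillen equivalent to simplicial groups.
\end{introthm}

This gives an analogue of McDuff's theorem on monoids \cite{McD}.
For the finiteness statement we add an explicit construction.

\begin{introcor}\label{cor D}
Every connected CW complex is homotopy equivalent to the geometric realization of a partial group.
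If the complex is finite, then the partial group may be taken to be finite.
\end{introcor}

Several of the ideas have precedents.
Ladders are modeled on the order property in model theory, whose absence makes indiscernible sequences into indiscernible sets, and the second half of Theorem~\ref{thm B} is similarly modeled on the independence property \cite[Chapter II]{She}.
The two thresholds resemble the jumps in the growth of hereditary classes of graphs \cite{BBW}.
Our derivation of the braid relation from naturality imitates the usual one in a braided category \cite{JS}.
The use of double subdivision in Theorem~\ref{thm C} is due to Thomason \cite{Tho}.
The closest earlier results of that kind concern graphs \cite{Mat}, non-singular simplicial sets \cite{Fje}, and simplicial complexes \cite{Min}.

\section{Symmetric sets and reversible simplicial sets}

\subsection{Symmetric sets and partial groupoids}
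We mostly follow the notation of \cite{HL}.
The categories $\simpcat\subset\fplus$ have objects $[n]=\{0,\dots,n\}$ for $n\geq 0$, with order-preserving maps and arbitrary functions, respectively, as morphisms.
Their presheaf categories are $\sset$ and $\symset$.
The forgetful functor $J^*\colon\symset\to\sset$ has a left adjoint $J_!$.
A \emph{symmetric structure} on a simplicial set $X$ is a symmetric set $Z$ with $J^*Z=X$.
A \emph{simplicial map} between symmetric sets is a map $J^*Y\to J^*Z$, and it is \emph{symmetric} if it is a morphism of $\symset$.

Let $\sigma_i$ be the transposition of $i$ and $i+1$.
Any function $[m]\to[n]$ factors as $\alpha\rho$ with $\alpha$ order-preserving and $\rho$ a permutation, so $\fplus$ is generated by $\simpcat$ and the $\sigma_i$ (see \cite{Gra} for a presentation).
We often regard a function $w\colon[m]\to S$ as a word in $S$.
Then $w\sigma_j$ is obtained by exchanging the letters in positions $j$ and $j+1$.

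\begin{notation}
For a nonempty set $S$, possibly infinite, let $\rep{S}$ be the symmetric set of words in $S$, and put $\rep{n}=\rep{[n]}$.
For $Z\in\symset$ let $Z(S)=\hom(\rep{S},Z)$, so that $Z([n])=Z_n$.
An element $x\in Z(S)$ is the same as a compatible family of restrictions $x|_T$ to the finite nonempty subsets $T\subseteq S$, and it can be pulled back along any function to $S$.
We write $x_{st}\in Z_1$ for the value of $x$ on the word $st$.
Degenerate edges are called \emph{identities}, and $f^\dagger=\sigma_0^*f$ for $f\in Z_1$.
\end{notation}

The \emph{spine} of an $n$-simplex $x$ is the tuple $(x_{01},\dots,x_{n-1,n})$, and its \emph{composite} is $x_{0n}$.
A simplicial set is \emph{edgy}, and a symmetric set is \emph{spiny}, if simplices of positive degree are determined by their spines.
In that case we write $x=[f_1|\cdots|f_n]$.
A \emph{partial groupoid} \cite[\S1.2]{HL} is an edgy simplicial set with an anti-involution $x\mapsto x^\dagger=[f_n^\dagger|\cdots|f_1^\dagger]$ fixing the vertices, such that for each $x$ the concatenation $Lx=[x^\dagger|x]$ is a simplex whose composite is an identity.
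Partial groups are the partial groupoids which are \emph{reduced}, that is, which have a single vertex.

\subsection{Reversing an edge}
Let $E^n=J^*\rep{n}$.
For $0\leq i<n$, let $E^n_i\subseteq E^n$ be the nerve of the preorder obtained from $[n]$ by adding the relation $i+1\leq i$.
Its simplices are the words which become weakly increasing when $i$ and $i+1$ are identified.
Thus $\Delta^n\subset E^n_i$ and $E^1_0=E^1$.

\begin{definition}\label{def reversible}
A simplicial set $X$ is \emph{reversible} if, for all $0\leq i<n$, every map $\Delta^n\to X$ has a unique extension to $E^n_i$.
We regard the reversible simplicial sets as a full subcategory of $\sset$.
\end{definition}

It is convenient to treat the vertices other than $i$ and $i+1$ as parameters.
Given $p,q\geq 0$ and $\alpha\colon[l]\to[m]$, let $\alpha^{p,q}\colon[p+l+q]\to[p+m+q]$ match up the first $p$ elements in order, match up the last $q$ elements in order, and act as $\alpha$ in the middle.
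Define a simplicial set $X^{p,q}$ by $(X^{p,q})_m=X_{p+m+q}$, with $\alpha$ acting through $\alpha^{p,q}$.
For a symmetric set $Z$ the same formula gives a symmetric set $Z^{p,q}$, and $Z^{p,q}(S)=Z(P\sqcup S)$ for a set $P$ of size $p+q$.

\begin{lemma}\label{lem parameters}
Let $n=p+q+1$.
Maps $G\colon E^n_p\to X$ are in bijection with maps $H\colon E^1\to X^{p,q}$, via $H(w)=G(w^{p,q})$.
Hence $X$ is reversible if and only if every edge of every $X^{p,q}$ is $H(01)$ for a unique $H\colon E^1\to X^{p,q}$.
\end{lemma}
\begin{proof}
We describe the inverse construction.
A simplex of $E^n_p$ is a concatenation $uwv$, where $w$ is a word in $\{p,p+1\}\cong[1]$, and $u$ and $v$ are weakly increasing words in the smaller and the larger letters.
If $w$ is nonempty, let $G(uwv)$ be the pullback of $H(w)$ along the order-preserving map given by $u$ and $v$ on the two ends and by the identity in the middle.
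Let $G(uv)$ be the corresponding face of $G(uwv)$ for any nonempty $w$.
This does not depend on $w$, since any two words are faces of their concatenation.
These formulas are forced, and $G$ is simplicial because $H$ is.
\end{proof}

\section{Ladder-free symmetric sets}

In this section we find the symmetric sets whose underlying simplicial set is reversible.

\begin{definition}
Let $Z$ be a symmetric set and $x\in Z(S)$.
For $s,t\in S$, let $\kappa_{st}\colon S\to S$ send $s$ to $t$ and fix everything else.
We say that $s$ and $t$ are \emph{twins} in $x$ if $\kappa_{st}^*x=x$.
\end{definition}

The condition can be checked on the finite subsets of $S$ containing $s$ and $t$.
For finite $S$ it is the EZ-congruence of Hora, Kamio, and Maehara \cite[\S2.2]{HKM}.

\begin{lemma}\label{lem twins}
Let $x\in Z(S)$ and $\phi,\psi\colon T\to S$.
\begin{enumerate}
\item If $s$ and $t$ are twins in $x$, and $\phi$ and $\psi$ agree after identifying $s$ with $t$, then $\phi^*x=\psi^*x$.
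\item Being twins is an equivalence relation.
\item If $\phi(s)$ and $\phi(t)$ are twins in $x$, then $s$ and $t$ are twins in $\phi^*x$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have $\kappa_{st}\phi=\kappa_{st}\psi$, so $\phi^*x=\phi^*\kappa_{st}^*x=\psi^*\kappa_{st}^*x=\psi^*x$.
The rest follows by applying (1) to the pairs $(\id,\kappa_{ts})$ for symmetry, $(\kappa_{us},\kappa_{ut})$ for transitivity, and $(\phi,\phi\kappa_{st})$ for (3).
\end{proof}

So twins remain twins when another vertex is deleted, but new twins may appear.

\begin{definition}\label{def ladder}
Let $P$ be a finite set, possibly empty.
An element $x\in Z(P\sqcup\ZZ)$ is \emph{alternating} if, for each $k\in\ZZ$, the elements $k-1$ and $k+1$ are twins in the restriction of $x$ to the complement of $k$.
It is a \emph{ladder} if, in addition, $k-1$ and $k+1$ are never twins in $x$ itself.
The symmetric set $Z$ is \emph{ladder-free} if it has no ladders, for any $P$.
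\end{definition}

\begin{example}\label{ex spiny}
Spiny symmetric sets are ladder-free.
Indeed, in a spiny symmetric set, $s$ and $t$ are twins in $x$ if and only if $x_{st}$ is an identity (compare \cite[Lemma 7]{HM}), and this is unaffected by deleting other vertices.
To see the claim, order a finite set of vertices so that it begins with $s,t$.
The spines of $x$ and $\kappa_{st}^*x$ then agree except for their first entries, which are $x_{st}$ and $x_{tt}$.
\end{example}

\begin{example}\label{ex ladder}
For a finite set $T$, let $Z(T)$ consist of a coloring $T\to\{0,1\}$ together with an acyclic orientation of the complete bipartite graph between the two color classes.
Such structures pull back along arbitrary functions.
Coloring $\ZZ$ by parity and directing each edge upward gives a ladder in $Z$.
\end{example}

Let $\pi\colon P\sqcup\ZZ\to P\sqcup\{0,1\}$ be the identity on $P$ and reduction modulo $2$ on $\ZZ$.

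\begin{lemma}\label{lem dichotomy}
An alternating element $x$ fails to be a ladder if and only if $x=\pi^*y$ for some $y\in Z(P\sqcup\{0,1\})$.
\end{lemma}
\begin{proof}
If $x=\pi^*y$, then $k-1$ and $k+1$ are twins in $x$.
Conversely, suppose they are twins for one value of $k$.
Then $x$ is pulled back from its restriction to the complement of $k+1$, along the retraction sending $k+1$ to $k-1$.
Since $k$ and $k+2$ are twins in that restriction, they are twins in $x$.
In the same way $k-2$ and $k$ are twins in $x$.
By induction and transitivity, any two integers of the same parity are twins.
Changing one value at a time, we see that for $\phi$ with finite domain the element $\phi^*x$ depends only on $\pi\phi$.
Hence $x=\pi^*y$, where $y$ is the restriction of $x$ to $P\sqcup\{0,1\}$.
\end{proof}

\begin{theorem}\label{thm ladder free}
The following are equivalent for a symmetric set $Z$.
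\begin{enumerate}
\item $Z$ is ladder-free.
\item $J^*Z$ is reversible.
\item Every simplicial map from a symmetric set to $Z$ is symmetric.
\item For all $n$, every simplicial map from $\rep{n}$ to $Z$ is symmetric.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and let $W=Z^{p,q}$.
Each edge $f$ of $W$ extends to $E^1$ by $w\mapsto w^*f$.
By Lemma~\ref{lem parameters}, it suffices to show that every $H\colon E^1\to J^*W$ has this form.
Define $x\in W(\ZZ)=Z(P\sqcup\ZZ)$ by $x|_T=H(\pi|_T)$, where the finite set $T\subset\ZZ$ is listed in increasing order.
Then $\phi^*x=H(\pi\phi)$ for each weakly increasing $\phi\colon[m]\to\ZZ$.
If $T$ contains $k\pm1$ but not $k$, then $\kappa_{k+1,k-1}$ restricts to a self-map of $T$ preserving order and parity, so it fixes $x|_T$.
Thus $x$ is alternating, and Lemma~\ref{lem dichotomy} gives $x=\pi^*f$ for some $f\in W_1$.
Any word $w$ in $\{0,1\}$ is $\pi\phi$ for a weakly increasing $\phi$, and so $H(w)=\phi^*x=w^*f$.
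This proves (2).

Assume (2), and let $F\colon J^*Y\to J^*Z$ and $y\in Y_n$.
Both $w\mapsto F(w^*y)$ and $w\mapsto w^*F(y)$ extend $F(y)$ to $E^n_i$, so they agree at $w=\sigma_i$.
Hence $F$ commutes with a set of generators of $\fplus$, which proves (3).
Statement (4) is a special case of (3).

Assume (4), and let $x\in Z(P\sqcup\ZZ)$ be alternating.
By a \emph{lift} of a word $w\colon[m]\to P\sqcup\{0,1\}$ we mean a function $\phi$ with $\pi\phi=w$ which is weakly increasing on $\phi^{-1}(\ZZ)$.
Every word has a lift, and we claim that $\phi^*x$ is the same for all lifts.
The pointwise minimum of two lifts is a lift, so it is enough to compare distinct lifts $\psi\leq\phi$.
Let $j$ be the first position where they differ.
The integer values of $\phi$ before position $j$ are at most $\psi(j)\leq\phi(j)-2$, and its other integer values are at least $\phi(j)$.
So $\phi$ omits $k=\phi(j)-1$.
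Changing the value at $j$ from $k+1$ to $k-1$ yields a lift $\phi'\geq\psi$ which also omits $k$, and $(\phi')^*x=\phi^*x$ because $x$ is alternating.
After finitely many such steps we reach $\psi$, which proves the claim.

Put $F(w)=\phi^*x$ for any lift $\phi$ of $w$.
If $\alpha$ is order-preserving then $\phi\alpha$ lifts $w\alpha$, so $F$ is a simplicial map from $\rep{P\sqcup\{0,1\}}$ to $Z$.
By (4) there is $y\in Z(P\sqcup\{0,1\})$ with $F(w)=w^*y$ for all $w$.
Every finite nonempty subset of $P\sqcup\ZZ$ can be enumerated by a lift, so $x=\pi^*y$ and $x$ is not a ladder.
\end{proof}

\section{Reversible simplicial sets as symmetric sets}

To complete the proof of Theorem~\ref{thm A} we must construct symmetric structures.

\begin{theorem}\label{thm existence}
A reversible simplicial set admits a unique symmetric structure.
\end{theorem}

Fix a reversible simplicial set $X$.
For $x\in X_n$ and $0\leq i<n$, let $\hat x_i\colon E^n_i\to X$ be the extension of $x$, and define
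\[
r_i\colon X_n\to X_n,\qquad r_ix=\hat x_i(\sigma_i).
\]

\begin{lemma}\label{lem swap}
Let $Q$ be a preordered set and $F\colon NQ\to X$ a map.
If $w\colon[m]\to Q$ is a simplex of $NQ$ with $w(j+1)\leq w(j)$, then $F(w\sigma_j)=r_jF(w)$.
\end{lemma}
\begin{proof}
Composition with $w$ is a map $E^m_j\to NQ$.
Following it by $F$ gives an extension of $F(w)$, which must be the unique one.
\end{proof}

\begin{lemma}\label{lem natural}
If $\theta\colon X^{p,q}\to X^{p',q'}$ is a map of simplicial sets, then $\theta r_p=r_{p'}\theta$ on the edges of $X^{p,q}$.
\end{lemma}
\begin{proof}
If $H\colon E^1\to X^{p,q}$ extends the edge $x$, then $r_px=H(10)$ by Lemma~\ref{lem parameters}, and $\theta H$ extends $\theta x$.
\end{proof}

The main point is that moving a parameter across all of the middle vertices is such a map.

\begin{lemma}\label{lem crossing}
The functions $\theta_m=r_{p+m}\cdots r_{p+1}r_p$ on $X_{p+m+q+1}$ form a map of simplicial sets $\theta\colon X^{p+1,q}\to X^{p,q+1}$.
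\end{lemma}
\begin{proof}
Let $\alpha\colon[l]\to[m]$ be order-preserving.
For $0\leq k\leq m+1$, let $l_k$ be the number of $s\in[l]$ with $\alpha(s)<k$.
Let
\[
\beta_k\colon[p+l+q+1]\to[p+m+q+1]
\]
be the order-preserving map which sends $p+l_k$ to $p+k$, and which is $\alpha^{p,q}$ between the complements of these two elements.
In particular $\beta_0=\alpha^{p+1,q}$ and $\beta_{m+1}=\alpha^{p,q+1}$.

Fix $k\leq m$ and put $c=p+k$.
In the word $\beta_k$ the letter $c$ occurs once, and is followed by $l_{k+1}-l_k$ copies of $c+1$.
Moving it to the right past these copies produces the word $\sigma_c\beta_{k+1}$.
Each step of this move is covered by Lemma~\ref{lem swap} with $F=\hat x_c$, so for every $x\in X_{p+m+q+1}$ we have
\[
\beta_{k+1}^*r_{p+k}\,x=\hat x_c(\sigma_c\beta_{k+1})=r_{p+l_{k+1}-1}\cdots r_{p+l_k}\,\beta_k^*x.
\]
(The product on the right is empty when $l_{k+1}=l_k$.)
Since $l_0=0$ and $l_{m+1}=l+1$, combining these equations for $k=0,\dots,m$ gives $\beta_{m+1}^*\theta_m=\theta_l\beta_0^*$.
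\end{proof}

\begin{proposition}\label{prop coxeter}
The operators $r_i$ on $X_n$ satisfy
\[
r_i^2=\id,\qquad r_jr_i=r_ir_j\ \ (j\leq i-2),\qquad r_{i+1}r_ir_{i+1}=r_ir_{i+1}r_i.
\]
\end{proposition}
\begin{proof}
The first relation is Lemma~\ref{lem swap} with $F=\hat x_i$ and $w=\sigma_i$.

Let $j\leq i-2$, and let $\beta=\alpha^{i,q}$ with $\alpha$ order-preserving.
Then $\beta\sigma_j=\sigma_j\beta$, so Lemma~\ref{lem swap} gives
\[
r_j\beta^*x=\hat x_j(\beta\sigma_j)=\hat x_j(\sigma_j\beta)=\beta^*r_jx.
\]
Thus $r_j$ is an endomorphism of the simplicial set $X^{i,q}$, and the second relation follows from Lemma~\ref{lem natural}.

The map $\theta\colon X^{i+1,q}\to X^{i,q+1}$ of Lemma~\ref{lem crossing} is $r_{i+1}r_i$ on edges.
Lemma~\ref{lem natural} says that $\theta r_{i+1}=r_i\theta$ there, which is the third relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm existence}]
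By the Coxeter presentation of the symmetric group, there are operators $\rho^*$ on $X_n$, one for each permutation $\rho$ of $[n]$, with $\sigma_i^*=r_i$ and $(\rho\gamma)^*=\gamma^*\rho^*$.
Given $\phi\colon[m]\to[n]$, write $\phi=\alpha\rho$ with $\alpha$ order-preserving and $\rho$ a permutation, and set $\phi^*=\rho^*\alpha^*$.
Here $\alpha$ is unique, and $\rho$ is unique up to multiplying on the left by transpositions $\sigma_j$ with $\alpha(j)=\alpha(j+1)$.
For such $j$ we have $r_j\alpha^*x=\alpha^*x$, by Lemma~\ref{lem swap} applied to $x\colon\Delta^n\to X$.
So $\phi^*$ is well defined.

Consider the class of functions $\phi$ such that $(\phi\psi)^*=\psi^*\phi^*$ for all $\psi$.
It is closed under composition and contains $\simpcat$, so for functoriality we need only show that it contains $\sigma_i$.
Write $\psi=\alpha\rho$ as above.
The word $\sigma_i\alpha$ is obtained from a weakly increasing word $\beta$ by repeatedly exchanging adjacent letters $i$ and $i+1$.
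Writing $\sigma_i\alpha=\beta\gamma$, with $\gamma$ the product of the transpositions used, Lemma~\ref{lem swap} gives
\[
\alpha^*r_ix=\hat x_i(\sigma_i\alpha)=\hat x_i(\beta\gamma)=\gamma^*\beta^*x.
\]
Therefore $\psi^*\sigma_i^*=\rho^*\gamma^*\beta^*=(\beta\gamma\rho)^*=(\sigma_i\psi)^*$, and we have a symmetric structure on $X$.

Given two symmetric structures, the identity of $X$ is a symmetric map between them by Theorem~\ref{thm ladder free}, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm A}]
By Theorem~\ref{thm ladder free}, $J^*$ restricts to a fully faithful functor from ladder-free symmetric sets to reversible simplicial sets, and any symmetric structure on a reversible simplicial set is ladder-free.
The restricted functor is bijective on objects by Theorem~\ref{thm existence}.
The second assertion is part of Theorem~\ref{thm ladder free}.
For the third, spiny symmetric sets are ladder-free by Example~\ref{ex spiny}.
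A full subcategory containing them contains each $\rep{n}$.
If $J^*$ is full on it, then all of its objects satisfy Theorem~\ref{thm ladder free}(4).
\end{proof}

\begin{remark}
The reduced version is optimal in the same sense.
A simplicial map from $\rep{n}$ to a reduced symmetric set factors through the reduction $\mathfrak F^n$ of $\rep{n}$, which is a partial group \cite[\S5.1]{HL}.
So if $J^*$ is full on a full subcategory of reduced symmetric sets containing the partial groups, then that subcategory consists of ladder-free objects.
\end{remark}

The next proposition shows that \cite[Theorem A]{HL} is the edgy case of Theorem~\ref{thm A}.

\begin{proposition}\label{prop pgpd}
A simplicial set is a partial groupoid if and only if it is edgy and reversible.
\end{proposition}
\begin{proof}
An edgy reversible simplicial set has a symmetric structure.
As in \cite[\S2]{HL}, the maps $i\mapsto n-i$ and $i\mapsto|n-i|$ then provide the anti-involution and $L$.

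Conversely, let $x=[u|f|v]$ be an $n$-simplex of a partial groupoid, where $f=x_{i,i+1}$ and the strings $u,v$ may be empty.
Then
\[
[u|f|v|v^\dagger|f^\dagger|u^\dagger|u|f|v]
\]
is a face of $LLx$.
The composites of $[v|v^\dagger]$ and $[u^\dagger|u]$ are identities, so taking inner faces shows that $[u|f|f^\dagger|f|v]$ is a simplex.
By iteration we get simplices $y=[u|f|f^\dagger|\cdots|f^\dagger|f|v]$ of arbitrarily high degree.
Label the vertices of $y$ by the word $\lambda=0\cdots i\,(i{+}1)\cdots i\,(i{+}1)\cdots n$, and put $x_{i+1,i}=f^\dagger$.
Since $f$ and $f^\dagger$ cancel, $y_{st}=x_{\lambda(s)\lambda(t)}$ for $s\leq t$.
Each simplex $w$ of $E^n_i$ is $\lambda\alpha$ for some such $y$ and some order-preserving $\alpha$.
The spine of $\alpha^*y$ depends only on $w$, so $w\mapsto\alpha^*y$ is a well-defined extension of $x$ to $E^n_i$.

Any extension is determined by its values on edges, hence by the image $g$ of the edge from $i+1$ to $i$.
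Now $[f|g]$ is a simplex whose composite is an identity, and $[f^\dagger|f|g]$ is a face of $L[f|g]$.
Computing its composite in two ways gives $g=f^\dagger$.
\end{proof}

\section{Dimension and growth}

We now prove Theorem~\ref{thm B}.
The first half rests on the fact that a symmetric set with a ladder can record linear orders.

\begin{lemma}\label{lem order}
Suppose $Z$ has a ladder.
Then some $W=Z^{p,q}$ has edges $f\neq g$, with $f$ not an identity, having the following property.
For each finite nonempty linearly ordered set $(T,\prec)$ and each coloring $c\colon T\to\{0,1\}$, there is $y\in W(T)$ such that $y_{st}$ is an identity when $c(s)=c(t)$, and such that
\[
y_{st}=\begin{cases} f&\text{if }s\prec t\\ g&\text{if }t\prec s\end{cases}
\qquad\text{when $c(s)=0$ and $c(t)=1$.}
\]
\end{lemma}
\begin{proof}
By Theorem~\ref{thm ladder free} there are a simplicial map $F\colon J^*Y\to J^*Z$, integers $p,q$, and $z\in Y_{p+q+1}$ with $F(\sigma_p^*z)\neq\sigma_p^*F(z)$.
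Regard $z$ as an edge of $Y^{p,q}$, and define $H\colon E^1\to J^*W$ by $H(w)=F(w^*z)$.
The edges $f=H(01)$ and $g=H(10)^\dagger$ are distinct and have the same source, so they are not both identities.
Exchanging the letters $0$ and $1$ replaces $(f,g)$ by $(g^\dagger,f^\dagger)$, so we may assume $f$ is not an identity.
Take $y=H(c)$, where $c$ is read as a word using $\prec$.
\end{proof}

Recall that $Z$ is \emph{finite-dimensional} if there is a $d$ such that every simplex has the form $\phi^*z$ with $z\in Z_d$ (see \cite{HM}).
Let $\Fub(m)$ be the number of ordered partitions of an $m$-element set into nonempty blocks.

\begin{theorem}\label{thm growth}
If $Z$ has a ladder, then $Z$ is not finite-dimensional, and there is an integer $e\geq 0$ with $|Z_{m+e}|\geq\Fub(m)$ for all $m\geq1$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem order} to $T=[2d+2]$ with its usual order, colored by parity.
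Given even $s<s'$, choose an odd $t$ between them.
Then $y_{st}=f\neq g=y_{s't}$, so $s$ and $s'$ are not twins.
Thus $y$, as a simplex of $Z$, has $d+2$ vertices of which no two are twins.
By Lemma~\ref{lem twins}(3) it is not pulled back from $Z_d$.

Next let $(B_1,\dots,B_k)$ be an ordered partition of $\{1,\dots,m\}$, and put $B_0=\{0\}$.
Order $[m]$ so that $B_0\prec B_1\prec\cdots\prec B_k$, and color $B_j$ by the parity of $j$.
The resulting $y\in W_m$ determines the coloring, since $t$ has color $0$ exactly when $y_{0t}$ is an identity.
It then determines the relative order of any two elements of different colors.
This determines the blocks and their order, because two elements of the same color lie in the same block exactly when no element of the other color lies between them.
Hence $|Z_{m+p+q}|=|W_m|\geq\Fub(m)$.
\end{proof}

A simplicial set with two symmetric structures can record much more, namely arbitrary bipartite graphs.

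\begin{theorem}\label{thm two structures}
If $X$ admits two different symmetric structures, then there is an integer $e\geq0$ with $|X_{m+e}|\geq2^{\lfloor(m+1)^2/4\rfloor}$ for all $m\geq1$.
\end{theorem}
\begin{proof}
The two structures differ in the action of some $\sigma_p$ on some $X_{p+q+1}$.
They therefore induce symmetric structures $W$ and $W'$ on $X^{p,q}$ in which $\sigma_0$ acts differently on edges.
For $m\geq1$, let $\delta\colon W_m\to W_m$ be the action of $\sigma_0$ in $W$ followed by its action in $W'$.
In any symmetric set, $\sigma_0^*$ interchanges $d_0$ with $d_1$ and commutes with taking the initial edge.
So
\[
d_0\delta y=d_0y,\qquad d_1\delta y=d_1y,\qquad(\delta y)_{01}=\delta(y_{01}).
\]
Choose an edge $f$ with $\delta f\neq f$.
From now on all permutations act through $W$.
Conjugating $\delta$ by permutations gives, for distinct $s,t\in[m]$, an operator on $W_m$ which replaces $y_{st}$ by $\delta(y_{st})$ and does not change $y_{s't'}$ when $\{s',t'\}\neq\{s,t\}$.

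Let $c\colon[m]\to[1]$ have fibers $S_0$ and $S_1$ whose sizes differ by at most one.
The simplex $y=c^*f$ has $y_{st}=f$ for all $(s,t)\in S_0\times S_1$.
Using the operators above, we can change any chosen set of these edges to $\delta f$ while leaving the others alone.
Hence $|X_{m+p+q}|\geq2^{|S_0||S_1|}$.
\end{proof}

\begin{example}\label{ex two structures}
Let $\dagger$ be an involution of $\{1,a,b\}$ fixing $1$.
Let $Z_n$ be the set of matrices $(y_{st})_{s,t\in[n]}$ over $\{1,a,b\}$ such that $y_{ts}=y_{st}^\dagger$, and such that $y_{st}=1$ defines an equivalence relation with at most two classes.
This is a reduced symmetric set.
Recording only the entries above the diagonal shows that $J^*Z$ does not depend on $\dagger$.
The two choices of $\dagger$ thus give two symmetric structures on one simplicial set.
They are not even isomorphic, as $\sigma_0^*$ has three fixed edges in one and a single fixed edge in the other.
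Here
\[
2^{\lfloor(n+1)^2/4\rfloor}\leq|Z_n|\leq2^{\,n+(n+1)^2/4}.
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm B}]
We have $\Fub(m)\sim m!/(2(\ln2)^{m+1})$ by \cite[\S5.2]{Wil}, so the criteria follow from Theorems~\ref{thm growth} and~\ref{thm two structures}.
A simplex in Example~\ref{ex ladder} amounts to an ordered partition whose blocks are colored alternately.
That symmetric set therefore has $|Z_n|=2\Fub(n+1)$, and $(|Z_n|/n!)^{1/n}$ tends to $1/\ln2$.
In Example~\ref{ex two structures}, $\log_2|Z_n|/n^2$ tends to $1/4$.
So neither inequality can be weakened, even to a non-strict one.
\end{proof}

\section{The reflection as a Quillen equivalence}

In this section $\pgpd$ and $\pgrp$ denote the categories of spiny and of reduced spiny symmetric sets, while $\sset_*$ and $\symset_*$ denote the categories of reduced objects.
The reflection onto reduced objects is the pushout $\red X=X\amalg_{X_0}\ast$.
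We use the following facts from \cite[\S5]{HL}.
\begin{itemize}
\item There is a reflection $\spi\colon\symset\to\pgpd$, and $X\to\spi X$ is bijective on vertices.
\item If $X$ is spiny then so is $\red X$. Hence $\spi\red\cong\red\spi$ is the reflection onto $\pgrp$.
\item Both $\pgpd$ and $\pgrp$ are locally presentable, and are closed in $\symset$ under filtered colimits.
\end{itemize}

A map of symmetric sets is a \emph{weak equivalence} if its underlying simplicial map is a weak homotopy equivalence.
Since $J^*$ preserves colimits and monomorphisms, the gluing lemma for pushouts along monomorphisms holds in $\symset$.
We also need the fact that the unit $K\to J^*J_!K$ is a weak equivalence for every simplicial set $K$, which is due to Cisinski \cite[\S8.3]{Cis} (see also \cite{AV}).
Pushouts of symmetric sets written with $\amalg$ are formed in $\symset$.

\subsection{Attaching cells}
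For a poset $Q$, let $\cx{Q}\subseteq\rep{Q}$ consist of the words whose letters form a totally ordered set.
Its simplices are determined by their vertices, so it is spiny.
Writing $NQ$ as the colimit of the nerves of its finite nonempty chains shows that $\cx{Q}=J_!NQ$.

Let $Q^n$ be the poset of nonempty chains of nonempty subsets of $[n]$, ordered by inclusion, and let $\partial Q^n$ consist of the chains in which $[n]$ does not appear.
Their nerves are $\Sd^2\Delta^n$ and $\Sd^2\partial\Delta^n$.
Set
\[
I_\Delta=\{N\partial Q^n\to NQ^n\mid n\geq0\},\qquad I=J_!I_\Delta=\{\cx{\partial Q^n}\to\cx{Q^n}\mid n\geq0\}.
\]

\begin{definition}
A symmetric set $X$ is \emph{tame} if $X\to\spi X$ is a weak equivalence.
\end{definition}

For example, the sphere $\rep{2}/\partial\rep{2}$ is not tame, since its spiny reflection is a point.

\begin{lemma}\label{lem paths}
If $U$ is spiny, then so is the exponential $U^{\rep{1}}$.
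\end{lemma}
\begin{proof}
An $m$-simplex of $U^{\rep{1}}$ is an element $y\in U([m]\times[1])$, and its spine consists of the restrictions of $y$ to the sets $\{j-1,j\}\times[1]$.
For $m\geq 1$ these determine the spine of $y$ as a simplex of $U$, taken with respect to the lexicographic order.
\end{proof}

\begin{proposition}\label{prop cell}
Let $X$ be spiny, let $A\to B$ be in $I$, and let $A\to X$ be any map.
Then $Y=X\amalg_AB$ is tame.
\end{proposition}
\begin{proof}
Write $B=\cx{Q^n}$, and let $o\in Q^n$ be the chain whose only term is $[n]$.
Put $D=Q^n\setminus\{o\}$ and $V=Q^n\setminus\partial Q^n$.
The elements comparable to $o$ are those of $V$, so $B$ is the union of $\cx{D}$ and $\cx{V}$ along $\cx{D\cap V}$.
Hence
\[
Y=M\amalg_{\cx{D\cap V}}\cx{V},\qquad\text{where }M=X\amalg_A\cx{D}.
\]

We first show that $M$ is tame.
Deleting the term $[n]$ defines an order-preserving retraction $c\mapsto\bar c$ of $D$ onto $\partial Q^n$, with $\bar c\leq c$.
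For $0\leq k\leq n+1$, let $h_k(c)=\bar c$ if the chain $c$ has length $|c|\leq k$, and let $h_k(c)=c$ otherwise.
If $\Gamma\subseteq D$ is totally ordered and $k\geq 1$, then
\[
h_{k-1}(\Gamma)\cup h_k(\Gamma)=\{\bar c\mid c\in\Gamma,\ |c|\leq k\}\cup\{c\in\Gamma\mid|c|\geq k\}
\]
is totally ordered as well.
So $h_{k-1}$ and $h_k$ are the two ends of a homotopy $\cx{D}\times\rep{1}\to\cx{D}$, which is constant on $A$.
Extending by the constant homotopy on $X$, we get a finite chain of homotopies $M\to M^{\rep{1}}$ from the identity of $M$ to a retraction onto $X$.
By Lemma~\ref{lem paths}, each composite $M\to M^{\rep{1}}\to(\spi M)^{\rep{1}}$ factors through $\spi M$.
Thus $X\to M$ and $X=\spi X\to\spi M$ are both homotopy equivalences of underlying simplicial sets, and $M$ is tame.

Now put $Y'=\spi M\amalg_{\cx{D\cap V}}\cx{V}$.
The map $Y\to Y'$ is a weak equivalence by the gluing lemma.
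It is also a pushout of $M\to\spi M$, so $\spi Y\cong\spi Y'$, and it remains to see that $Y'$ is spiny.
The simplices of $Y'$ which do not have $o$ as a vertex are those of $\spi M$, and these are determined by their spines.
The others are words in $V$ containing $o$.
These are determined by their vertices, because $V$ is disjoint from $\partial Q^n$ and $\spi$ identifies no vertices.
As the spine of a simplex determines its vertices, $Y'$ is spiny.
\end{proof}

\begin{lemma}\label{lem tame}
The class of tame symmetric sets is closed under pushouts along maps in $I$, reduction, filtered colimits, and retracts.
The reduced tame symmetric sets are closed under pushouts along maps in $\red I$.
\end{lemma}
\begin{proof}
Let $X$ be tame.
The map $X\amalg_AB\to\spi X\amalg_AB$ is a weak equivalence which $\spi$ inverts, and its codomain is tame by Proposition~\ref{prop cell}.
So its domain is tame.
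Since $X\to\spi X$ is a weak equivalence and is bijective on vertices, the gluing lemma shows that $\red X\to\red\spi X\cong\spi\red X$ is a weak equivalence.
The endofunctor $\spi$ of $\symset$ preserves filtered colimits, and weak equivalences are closed under filtered colimits and retracts.
Finally, $X\amalg_{\red A}\red B\cong\red(X\amalg_AB)$ when $X$ is reduced.
\end{proof}

\subsection{The model structures}
We use the following form of Smith's recognition theorem \cite[A.2.6.12 and A.2.6.13]{Lur}.
Let $\mathcal C$ be locally presentable, let $\mathcal C\to\sset$ preserve filtered colimits, and let $\mathcal W$ be the preimage of the weak homotopy equivalences.
Suppose $\mathcal I$ is a set of maps in $\mathcal C$ such that
\begin{enumerate}
\item[(i)] $\mathcal W$ is stable under pushout along any pushout of a map in $\mathcal I$, and
\item[(ii)] every map with the right lifting property against $\mathcal I$ is in $\mathcal W$.
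\end{enumerate}
Then $\mathcal C$ has a left proper combinatorial model structure with weak equivalences $\mathcal W$ and generating cofibrations $\mathcal I$.

\begin{theorem}\label{thm model}
Each of the six categories in
\[
\sset\xrightarrow{\ J_!\ }\symset\xrightarrow{\ \spi\ }\pgpd,
\qquad
\sset_*\xrightarrow{\ J_!\ }\symset_*\xrightarrow{\ \spi\ }\pgrp
\]
has a left proper combinatorial model structure with weak equivalences created in $\sset$.
The generating cofibrations are $I_\Delta$, $I$, $I$ for the first three, and their reductions for the last three.
All four functors are left Quillen equivalences.
\end{theorem}
\begin{proof}
The functor $J_!$ does not change the set of vertices, as one checks on representables.
So it restricts to reduced objects and commutes with $\red$.

In all six cases, adjointness shows that a map has the right lifting property against the generators just when $\Ex^2$ of its underlying simplicial map is a trivial Kan fibration.
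The natural map $K\to\Ex^2K$ is a weak equivalence, so (ii) holds.
Outside of $\pgpd$ and $\pgrp$, pushouts are computed in $\sset$ and the generators are monomorphisms, so (i) is the gluing lemma.
In $\pgpd$ or $\pgrp$, let $A\to B$ be a generator and let $X\to X'$ be a weak equivalence under $A$.
Then $X\amalg_AB\to X'\amalg_AB$ is a weak equivalence between objects which are tame by Lemma~\ref{lem tame}.
It remains a weak equivalence after applying $\spi$, and this is (i).

The four functors take generators to generators, so they preserve cofibrations.
The functor $J_!$ preserves all weak equivalences, since its unit is one.
Let $X\to Y$ be a trivial cofibration in $\symset$ or $\symset_*$, and put $Y'=\spi X\amalg_XY$.
Then $\spi X\to Y'$ is a trivial cofibration.
In particular $Y'$ is a retract of a cell complex built on $\spi X$, so it is tame by Lemma~\ref{lem tame}.
Hence $\spi X\to\spi Y'\cong\spi Y$ is a weak equivalence, and $\spi$ is left Quillen.

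The four right adjoints preserve and reflect weak equivalences.
It therefore suffices to know that the units are weak equivalences at cofibrant objects.
For $J_!$ this holds at every object.
For $\spi$ it holds by Lemma~\ref{lem tame}, since the initial objects $\varnothing$ and $\ast$ are spiny.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm C}]
The first assertion is contained in Theorem~\ref{thm model}.
The standard model structures on $\sset$ and $\sset_*$ have the same weak equivalences as ours, and have all monomorphisms as cofibrations.
So the identity functors are left Quillen equivalences from our structures to the standard ones.
The standard structure on $\sset_*$ is Quillen equivalent to simplicial groups by Kan's loop group construction \cite[\S V.6]{GJ}.
This gives the required zigzags.
\end{proof}

\subsection{Realizing homotopy types}
Applying $\spi J_!$ to a cofibrant replacement in $\sset_*$ proves the first part of Corollary~\ref{cor D}.
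To keep things finite we use a small contractible partial group.

\begin{example}\label{ex contractible}
Let $C$ be the reduced simplicial set with four nondegenerate edges $a,b,c,d$ and four nondegenerate triangles, whose spines and composites are
\[
(a,a)\mapsto b,\qquad(a,b)\mapsto c,\qquad(b,c)\mapsto d,\qquad(c,a)\mapsto d.
\]
Its fundamental group is generated by $a$ and satisfies $a^5=d=a^4$, so is trivial.
A simply connected $2$-complex with Euler characteristic $1$ is contractible, so $C$ is contractible.

The symmetric set $J_!C$ is a partial group with nine elements.
By \cite[Theorem 9]{HM}, a $2$-dimensional symmetric set is spiny once its $2$-simplices are determined by their spines.
The $2$-simplices pulled back from vertices and edges of $J_!C$ have the distinct spines $(1,1)$, $(1,f)$, $(f,1)$, and $(f,f^\dagger)$, where $f\neq1$.
There are $24$ others.
Their spines are the twelve words
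\[
aa,\ ab^\dagger,\ b^\dagger a,\qquad ab,\ bc^\dagger,\ c^\dagger a,\qquad bc,\ cd^\dagger,\ d^\dagger b,\qquad ca,\ ad^\dagger,\ d^\dagger c
\]
and their inverses.
These $24$ words are distinct, and none has the form $ff^\dagger$.
Notice that neither $bb$ nor $b^\dagger b^\dagger$ occurs.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor D}]
The complex is homotopy equivalent to $|NQ|$ for a poset $Q$, which may be taken finite if the complex is.
Choose a spanning tree $T\subseteq NQ$.
Form a simplicial set $K$ from $\red NQ$ by attaching, for each edge $e$ of $T$, a copy of $C$ with $b$ glued to $e$.
The union of these copies is contractible, and collapsing it gives $NQ/T$.
So $X=J_!K$ is a reduced symmetric set of the required homotopy type, and $X_1$ is finite if $Q$ is.

It remains to show that $X$ is spiny.
It is the union of the spiny symmetric subset $\red\cx{Q}$ and of copies of $J_!C$.
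Each copy meets the union of the other pieces in the symmetric subset generated by its edge $b$.
Suppose two simplices lie in different pieces and have the same spine.
If one of them lies in a copy of $J_!C$, then its spine has entries in $\{1,b,b^\dagger\}$.
Since $[b|b]$ and $[b^\dagger|b^\dagger]$ are not simplices of $J_!C$, the nonidentity entries alternate between $b$ and $b^\dagger$.
As $J_!C$ is spiny, the simplex is a pullback of $b$, and so lies in $\red\cx{Q}$.
Thus both simplices lie in $\red\cx{Q}$, and they are equal.
\end{proof}

\end{document}
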